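# Probabilistic Model Checking with Unambiguous Tree and Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automaton is unambiguous if no input has two accepting runs. For finite automata on infinite words, unambiguity lets a probabilistic model checker skip determinization. We extend this approach to two kinds of automata that cannot be determinized at all. First, the probability that a branching process generates a tree accepted by an unambiguous parity tree automaton can be compared with a rational number in polynomial space. This matches the bound for deterministic tree automata, whereas the previous bound was doubly exponential space. The result extends to automata of any fixed degree of ambiguity and to recursive probabilistic programs. Second, the probability that a Markov chain satisfies a specification given by an unambiguous real-time Büchi pushdown automaton is computable to any precision, under a decidable noncriticality condition. Without unambiguity this probability cannot even be approximated.

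## 1. Introduction

Automata-based verification of probabilistic systems usually begins by making the specification deterministic. Baier, Kiefer, Klein, Müller and Worrell [3] showed that for finite Markov chains and $\omega$-regular properties this step can be skipped if the automaton is unambiguous: the acceptance probability is then computable in polynomial time. In their setting every automaton can be determinized, so the gain is an exponential saving. We ask whether unambiguity can also replace determinism when no equivalent deterministic automaton exists. The two basic cases are automata on infinite trees and pushdown automata.

Random trees are generated by branching processes, which model programs that spawn threads. Chen, Dräger and Kiefer [8] gave a polynomial-space model checking procedure for deterministic parity tree automata, and Michalewski and Mio [23] treated game automata. Kiefer, Semukhin and Widdershoven [21] used unambiguous word automata for qualitative properties of branches. Niwiński, Parys and Skrzypczak [24] handled arbitrary nondeterministic tree automata in doubly exponential space. Unambiguous tree automata are strictly more expressive than deterministic ones [18], and we know of no better published bound for them than this general one.

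Our main result, Theorem 2, is that model checking branching processes against unambiguous parity tree automata is in PSPACE. More precisely, lower bounds on the probability can be expressed in the existential theory of the reals, however many priorities the automaton has. There are three consequences.

- Probabilistic pushdown automata can be checked in PSPACE against unambiguous Büchi automata, including visibly pushdown ones. For nondeterministic Büchi automata the known bound is exponential space [15]. The case of unambiguous finite automata was stated in [4, Proposition 7.2]. That paper's treatment of unambiguous automata contains an error, which [3] identified and repaired for finite chains.
- The PSPACE bound holds for $k$-ambiguous tree automata for each fixed $k$. These classes form a strict hierarchy of languages [25]. If $k$ is part of the input, the problem is EXPTIME-hard.
- If the transition probabilities depend on parameters, finding out whether some parameter values reach a given threshold is $\exists\mathbb R$-complete.

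Our second result, Theorem 11, concerns Markov chains and pushdown specifications. Deterministic specifications were treated in [11], and unambiguous grammars on finite words in [9]. We show that for unambiguous Büchi pushdown automata the acceptance probability is computable, and its positivity decidable, provided that a certain expected length is finite.

Both results need a substitute for the *cuts* of [3], which single out the correct solution of the equations for the acceptance probabilities. On trees we use the theta body of Lovász [22, 17]. Its good behaviour under products is classical, and is used in a similar way in the study of contextuality [1]. Equations for two copies of a tree recursion go back to [2], and the question of which fixed points correspond to events is studied in [19]. For pushdown automata we use ultimately periodic words, together with renewal arguments of the kind found in the theory of codes [6].

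Two gaps remain. For tree automata our lower bound is PosSLP-hardness, which does not match the upper bound. For pushdown automata we do not solve the critical case, and we obtain neither a complexity bound nor exact threshold tests.

Section 2 fixes notation and Section 3 explains the method. Section 4 proves Theorem 2 from two lemmas, whose proofs occupy Sections 5 and 6. Section 7 derives the consequences and lower bounds, and Section 8 treats pushdown automata.

## 2. Preliminaries

**Trees and branching processes.** Let $S$ be a finite set of labels, each with an arity $\mathrm{ar}(s)\ge0$. In a tree over $S$, a node labelled $s$ has $\mathrm{ar}(s)$ ordered children. A *branching process* $\mathcal B=(S,P)$ assigns to each $s$ a distribution $P(s,\cdot)$ on $S^{\mathrm{ar}(s)}$. As an input, it is given by listing the tuples of positive probability with their rational probabilities. Starting from a root labelled $s$, each node draws the labels of its children independently of the other nodes. This defines a measure $\Pr_s$ on trees. Markov chains are the case in which all arities are one.

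**Tree automata.** An automaton $\mathcal A$ has states $Q$, initial states $Q_0$, transitions $\Delta$ of the form $(q,s,r)$ with $r\in Q^{\mathrm{ar}(s)}$, and priority functions $\Omega_1,\dots,\Omega_h:Q\to\mathbb N$. A *run* labels the nodes of a tree with states in accordance with $\Delta$. It is *accepting* if, for every infinite branch and every $j$, the largest value of $\Omega_j$ seen infinitely often is even. Parity automata are the case $h=1$.

Let $N_q(t)\in\mathbb N\cup\{\infty\}$ be the number of accepting runs on $t$ with state $q$ at the root. Put $N=\sum_{q\in Q_0}N_q$ and $\mathcal L(\mathcal A)=\{t:N(t)\ge1\}$. The automaton is *$k$-ambiguous* if $N\le k$, and *unambiguous* if $N\le1$. Our proofs need these inequalities only almost surely. The sets $\{t:N_q(t)\ge j\}$ are regular, and regular tree languages are measurable for every Borel probability measure [16]. We use the convention $0\cdot\infty=0$.

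**Complexity theory.** The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the existential theory of the reals. It is contained in PSPACE [7] and is closed under nondeterministic polynomial-time many-one reductions [12]. Sentences over the reals with a fixed number of quantifier alternations are also decidable in PSPACE [26]. PosSLP is the problem of deciding whether an arithmetic circuit computes a positive integer.

**Spectral theory and probability.** An irreducible nonnegative matrix $A$ with spectral radius $\varrho$ has a positive eigenvector for $\varrho$, and this is its only positive eigenvector up to scaling. If $v\ge0$ and $Av\le\varrho v$, then $Av=\varrho v$ [5].

We also use Lévy's zero-one law. If $\mathcal F_n$ is the information in the first $n$ levels of a random tree, then $\Pr(E\mid\mathcal F_n)\to 1_E$ almost surely. So $E$ holds almost surely on the event that $\Pr(E\mid\mathcal F_n)$ does not tend to zero.

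## 3. Overview of the Methodology

The acceptance probabilities from the individual states satisfy a system of polynomial equations. The system has many solutions, and the correct one need be neither the least nor the greatest. On words, [3] normalizes a solution by means of cuts: sets of states with pairwise disjoint languages, whose probabilities sum to one. On trees, constraints of this kind can fail to exclude a false solution.

**Example 1.** Take a label $c$ of arity three and leaf labels $j\in\mathbb Z_5$, with $P(c,(c,c,j))=1/5$. The automaton has states $\mathbb Z_5$, all of priority $0$. At $c$, state $i$ may send $(l,2l,i)$ to the children, for any $l\in\mathbb Z_5$. At a leaf $j$, state $i$ has a transition if and only if $j\in\{i,i+2\}$.

States $i$ and $i+1$ accept no common generated tree. Any two distinct pairs $(l,2l)$ differ by $\pm1$ in some coordinate, as in Shannon's code for the pentagon [27]. So every generated tree has at most one accepting run from each state.

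The acceptance probability $z$ from a root $c$ is the same for all states and satisfies $z=\frac25\cdot5z^2$. Since $z\le2/5$, we have $z=0$.

Now consider the false solution $1/2$. State $0$ accepts the tree whose leaves are all $0$, and it follows that states $i$ and $i+2$ always accept a common tree. Thus at most two states have pairwise disjoint languages. The false solution therefore gives every such set of states a total weight of at most one.

The difficulty is that two runs on a tree may exclude each other at any one of many nodes. We need a constraint that is preserved under products, and we obtain it from second moments. Along with a solution $y$, we guess the probabilities of being accepted from two states at once, and require the resulting covariance matrix to be positive semidefinite.

A solution $y$ also defines a branching process that generates a tree together with a run. The semidefinite constraint forces the distribution of this tree to have bounded density with respect to the true distribution. If the generated run is almost surely accepting, then $y$ is a lower bound on the true probabilities. The true probabilities pass all these tests, so they form the greatest solution that does.

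For pushdown automata this approach is unavailable, because following two runs at once requires two stacks. There we certify that several runs can accept the same word by exhibiting an ultimately periodic word that they all accept. Unambiguity then implies that no two of them can be alternatives on a common prefix. We show that finitely many such certificates give arbitrarily good lower bounds.

## 4. A Polynomial-Space Model Checking Procedure

**Theorem 2.** *Given a branching process, a label $s_0$, an unambiguous parity tree automaton $\mathcal A$ and a rational $\theta$, deciding $\Pr_{s_0}(\mathcal L(\mathcal A))\ge\theta$ is in $\exists\mathbb R$, and so is deciding $\Pr_{s_0}(\mathcal L(\mathcal A))>\theta$. Hence all comparisons with $\theta$ are in PSPACE.*

*More generally, the same holds for the expected number $\mathrm{E}_{s_0}[N]$ of accepting runs of any automaton for which $N$ is almost surely bounded by some constant.*

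For unambiguous automata $\mathrm E_{s_0}[N]=\Pr_{s_0}(\mathcal L(\mathcal A))$, so it suffices to prove the general statement.

### 4.1. The Basic Polynomial System

Let $X=Q\times S$. For a pair $x=\langle q\,s\rangle$, let $N_x$ be the random variable $N_q$ under $\Pr_s$, and put $z_x=\mathrm E[N_x]\in[0,\infty]$. The pairs $\langle q\,s_0\rangle$ with $q\in Q_0$ are *initial*. Pairs inherit their priorities from their states.

A *move* of $\langle q\,s\rangle$ is a tuple $m=(m_i)_i$ of pairs $m_i=\langle r_i\,\sigma_i\rangle$ such that $(q,s,r)\in\Delta$ and $P(s,\sigma)>0$. Its weight is $p(m)=P(s,\sigma)$. Moves $m,m'$ of two pairs with the same label are *aligned*, written $m\sim m'$, if they have the same $\sigma$.

**Lemma 3.** *For every pair $x$, summing over the moves of $x$,*
$$z_x=\sum_m p(m)\prod_i z_{m_i}.\tag{1}$$

*Proof.* A run is accepting if and only if its restrictions to the children's subtrees $t_i$ are accepting. So if $t$ has root label $s$, then
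$$N_q(t)=\sum_{(q,s,r)\in\Delta}\ \prod_i N_{r_i}(t_i).\tag{2}$$
Take expectations. The subtrees are independent given their root labels. ∎

Let $y\in[0,\infty)^X$ have support $U$, and suppose that $y$ satisfies (1) at every $x\in U$. Call a move *live* if all its components lie in $U$. The *run process* of $y$ is the branching process with labels $U$ in which $x$ chooses a live move $m$ with probability
$$\frac{p(m)\prod_i y_{m_i}}{y_x}.$$
Write $\mu_x$ for its distribution from the root $x$. A sample is a tree over $S$ together with a run on it. Similar conditioned processes appear in [10, 15].

### 4.2. Transient Sets

Consider any finite branching process, possibly with irrational probabilities. Its graph has an edge from $x$ to $x'$ if a node labelled $x$ can have a child labelled $x'$. Let $C$ be a strongly connected component (SCC) of an induced subgraph.

A *$C$-branch* is an infinite downward path with all labels in $C$. Call $C$ *transient* if, from every root label in $C$, almost surely no $C$-branch starts at the root. Let $Z_n$ be the set of nodes of depth $n$ whose path from the root stays in $C$. For $x,x'\in C$, let $A_{x,x'}$ be the expected number of children labelled $x'$ of a node labelled $x$.

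**Lemma 4.**

1. *$C$ is transient if and only if both of the following hold:*
   - *(i) from every root label in $C$, some $Z_n$ is empty with positive probability;*
   - *(ii) $Av\le v$ for some strictly positive vector $v$.*
2. *If $C$ is not transient and $x\in C$, then with positive probability a root labelled $x$ starts a $C$-branch that visits $x$ infinitely often.*

This is essentially the classical extinction criterion; compare [8, 14]. Section 5 gives a proof.

### 4.3. Certificates

**Definition 5.** A *certificate* consists of a vector $y\in[0,\infty)^X$ with support $U$, a set $V\subseteq U$, and numbers $W_{x,x'}\ge0$ for all $x,x'\in V$ with the same label. It must satisfy the following conditions.

- **(C1)** The vector $y$ satisfies (1) at every $x\in U$.
- **(C2)** From every $x\in U$, the run process almost surely generates an accepting run.
- **(C3)** Live moves of pairs in $V$ have all their components in $V$. From every $x\in U$, almost surely only finitely many nodes are labelled outside $V$.
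- **(C4)** We have $W_{x,x}=y_x$ and, summing over aligned live moves $m$ of $x$ and $m'$ of $x'$,
$$W_{x,x'}=\sum_{m\sim m'}p(m)\prod_iW_{m_i,m'_i}.$$
- **(C5)** For each label $s$, the matrix $(W_{x,x'}-y_xy_{x'})$, indexed by the pairs in $V$ with label $s$, is symmetric and positive semidefinite.

The set $V$ serves to handle bounded ambiguity. For unambiguous automata one can take $V=U$.

**Lemma 6.**

1. *For every automaton, every certificate satisfies $y\le z$.*
2. *If $N$ is almost surely bounded by a constant, then some certificate has $y_x=z_x$ for all initial $x$.*

Section 6 contains the proof.

### 4.4. The Existential Sentence

*Proof of Theorem 2.* By Lemma 6, $\mathrm E_{s_0}[N]$ is the maximum, over all certificates, of the sum of $y_x$ over the initial pairs $x$. It remains to describe certificates existentially.

Guess $U$ and $V$. This determines the live moves and the graph of the run process, so the first part of (C3) can be checked directly.

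By König's lemma, the second part of (C3) holds if and only if every SCC of the subgraph on $U\setminus V$ is transient.

Condition (C2) holds if and only if, for every $j$ and every odd value $c$ of $\Omega_j$, each SCC of the subgraph on $\{x\in U:\Omega_j(x)\le c\}$ that contains a pair of priority $c$ is transient. Indeed, a rejecting branch eventually stays in such an SCC. Conversely, if one of them is not transient, then Lemma 4(2) gives a rejecting branch with positive probability.

So polynomially many sets $C$ must be transient, and we apply Lemma 4(1) to each. Condition (i) is checked in polynomial time by repeatedly marking any pair with a live move whose components in $C$ are all marked. Condition (ii) asks for positive numbers $v_x$ such that
$$\sum_m p(m)\Big(\prod_i y_{m_i}\Big)\sum_{i:\,m_i\in C}v_{m_i}\ \le\ y_xv_x\qquad(x\in C).$$

Conditions (C1) and (C4) are polynomial equations. Condition (C5) says that there are vectors $g_x\in\mathbb R^Q$ with $g_x\cdot g_{x'}=W_{x,x'}-y_xy_{x'}$.

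Adding the sign conditions and the comparison with $\theta$ gives an existential sentence of polynomial size. We have thus described a nondeterministic polynomial-time reduction to the existential theory of the reals. ∎

## 5. Proof of Lemma 4

### 5.1. Proof of Lemma 4(1)

By König's lemma, a $C$-branch starts at the root if and only if every $Z_n$ is nonempty.

Suppose that (i) and (ii) hold. The sum of $v$ over the labels of the nodes in $Z_n$ is a nonnegative supermartingale. So almost surely the sequence $|Z_n|$ is bounded. By (i) there is $c>0$ such that, given $\mathcal F_n$, some later $Z_{n'}$ is empty with probability at least $c^{|Z_n|}$. By Lévy's law, almost surely some $Z_n$ is empty.

Conversely, transience clearly implies (i). Suppose that (ii) fails. Then $A$ is irreducible, and its positive eigenvector $v$ has eigenvalue $\varrho>1$. For $u\in[0,1]^C$ define
$$G(u)_x=1-\mathrm E\prod_{x'}(1-u_{x'}),$$
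where the product is over the labels in $C$ of the children of a node labelled $x$, with multiplicity. The map $G$ is monotone, and $G^n(\mathbf 1)_x$ is the probability that $Z_n\ne\emptyset$ from the root $x$. For small $\varepsilon>0$,
$$G(\varepsilon v)=\varepsilon\varrho v+O(\varepsilon^2)\ge\varepsilon v.$$
Hence $G^n(\mathbf 1)\ge\varepsilon v$ for all $n$, and $C$ is not transient. ∎

### 5.2. Proof of Lemma 4(2)

Call a node *surviving* if a $C$-branch starts at it. Since $C$ is strongly connected and not transient, a node with any label in $C$ survives with positive probability.

Let $E$ be the event that a nonempty path within $C$ leads from the root to a surviving node labelled $x$. There is $c>0$ such that $\Pr(E\mid\mathcal F_n)\ge c$ whenever $Z_n\neq\emptyset$. By Lévy's law, $E$ holds almost surely on the event that the root survives.

There are only countably many nodes. So almost surely every surviving node has a path within $C$ to a deeper surviving node labelled $x$. Concatenating such paths gives the required branch. ∎

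## 6. Proof of Lemma 6

### 6.1. Proof of Lemma 6(1)

First let $x=\langle q\,s\rangle\in V$. Fix a tree prefix $\tau$ of depth $n$ with $\Pr_s(\tau)>0$. Let $R$ be the set of depth-$n$ prefixes that the run process can generate from $x$ and that project to $\tau$. By (C3), all their labels lie in $V$. For $\rho\in R$, put $w(\rho)=\prod_{|v|=n}y_{\rho(v)}$, where the product is over the nodes of depth $n$. The probabilities of the moves telescope to give
$$y_x\,\mu_x(\rho)=\Pr\nolimits_s(\tau)\,w(\rho).\tag{3}$$

*Distinct $\rho,\rho'\in R$ have a node $v$ of depth $n$ with $W_{\rho(v),\rho'(v)}=0$.* To see this, choose a node of depth less than $n$ at which $\rho$ and $\rho'$ have the same pair $x'$ but use different moves. Consider the equation for $W_{x',x'}$ in (C4). By (C1), its terms with $m=m'$ already sum to $y_{x'}=W_{x',x'}$. All the other terms therefore vanish, so some child $v$ of the chosen node has $W_{\rho(v),\rho'(v)}=0$.

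If $|v|<n$, then the equation for this zero entry has only zero terms. In particular, the term for the moves that $\rho$ and $\rho'$ use at $v$ is zero. So $v$ has a child with the same property. Descending to depth $n$ proves the claim.

By (C5), choose vectors $g_{x'}$ with Gram matrices $(W_{x',x''}-y_{x'}y_{x''})$. Put $f_{x'}=(y_{x'},g_{x'})$ and $e=(1,0)$. For pairs with the same label we then have $f_{x'}\cdot f_{x''}=W_{x',x''}$, and $f_{x'}\cdot e=y_{x'}$. Define
$$\Phi_\rho=\bigotimes_{|v|=n}f_{\rho(v)},\qquad \Psi=\bigotimes_{|v|=n}e.$$
The vector $\Psi$ has norm one, and $\|\Phi_\rho\|^2=\Phi_\rho\cdot\Psi=w(\rho)>0$. By the claim, the $\Phi_\rho$ are pairwise orthogonal. Bessel's inequality gives
$$\sum_{\rho\in R}w(\rho)=\sum_{\rho\in R}\frac{(\Phi_\rho\cdot\Psi)^2}{\|\Phi_\rho\|^2}\le1.$$

Let $\bar\mu_x$ be the distribution of the tree over $S$ under $\mu_x$. Summing (3) over $R$ shows that $y_x\bar\mu_x\le\Pr_s$ on all prefixes, and hence on all measurable sets. By (C2), $\bar\mu_x$-almost every tree has an accepting run from $q$. Therefore $y_x\le\Pr_s(N_q\ge1)\le z_x$.

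Now consider all $x\in U$. Let $y^{(n)}_x$ be $y_x$ times the $\mu_x$-probability that all nodes of depth $n$ are labelled in $V$. We have just shown that $y^{(0)}_x\le z_x$. Summing over live moves,
$$y_x^{(n+1)}=\sum_m p(m)\prod_i y^{(n)}_{m_i}.$$
So Lemma 3 and induction give $y^{(n)}_x\le z_x$ for all $n$. By (C3), $y_x^{(n)}\to y_x$. ∎

### 6.2. Proof of Lemma 6(2)

Let $U$ be the least set that contains the initial pairs with $z_x>0$ and is closed under moves all of whose components have positive $z$. Let $y$ equal $z$ on $U$ and zero elsewhere.

We use the following observation twice. Suppose that $N_x\le K$ almost surely, and that $m$ is a move of $x$ whose components all have positive $z$. Then $N_{m_i}\le K$ almost surely for each $i$. Otherwise, by independence of the subtrees and (2), we would have $N_x>K$ with positive probability.

It follows that $N_x$ is almost surely bounded for every $x\in U$. So $y$ is finite, and (C1) follows from Lemma 3.

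*Condition (C2).* Let $x=\langle q\,s\rangle\in U$. For a Borel set $H$ of trees with runs, let $\nu_x(H)$ be the expected number, under $\Pr_s$, of accepting runs from $q$ that lie in $H$. This number of runs is measurable when $H$ is given by a prefix, and hence for all Borel $H$ by the monotone class theorem. Thus $\nu_x$ is a measure of total mass $z_x$.

A prefix $\rho$ as in (3) has $\nu_x(\rho)=\Pr_s(\tau)w(\rho)=z_x\mu_x(\rho)$. At each depth these values already sum to $z_x$. Hence
$$\nu_x=z_x\,\mu_x.\tag{4}$$
The rejecting runs form an analytic, and so measurable, set. Each of its Borel subsets has $\nu_x$-measure zero. This proves (C2).

*Condition (C3).* Let $V$ consist of the $x\in U$ with $N_x\le1$ almost surely. The observation with $K=1$ shows that $V$ is closed under live moves. By (4), there is $c>0$ such that, for every $\langle q\,s\rangle\in U\setminus V$, the tree generated from this pair has at least two accepting runs from $q$ with probability at least $c$.

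Fix $x\in U$. Let $E_n$ be the event that, at some node of depth $n$, the subtree has at least two accepting runs from the state at that node. The branching property gives
$$\mu_x(E_n)\ \ge\ c\cdot\mu_x(\text{some node of depth $n$ is labelled outside }V).$$

Almost surely the generated run is accepting, and its tree has only finitely many accepting runs from the root state. For large $n$ these runs have distinct prefixes of depth $n$. On the other hand, $E_n$ would give a second accepting run with the same prefix as the generated one. So almost surely $E_n$ fails for all large $n$, and $\mu_x(E_n)\to0$.

Thus almost surely some level is labelled entirely in $V$. All deeper levels are then labelled in $V$ too, which proves (C3).

*Conditions (C4) and (C5).* For $x,x'\in V$ with the same label, put $W_{x,x'}=\mathrm E[N_xN_{x'}]$, where both variables are evaluated on the same tree. As $N_x\in\{0,1\}$ almost surely, $W_{x,x}=y_x$. Multiplying two instances of (2) and taking expectations gives (C4), since moves that are not live contribute zero. The matrices in (C5) are covariance matrices. ∎

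## 7. Recursion, Bounded Ambiguity and Parameters

A *probabilistic pushdown automaton* (pPDA) assigns to each head $pY$, consisting of a control state and a stack symbol, a rational distribution on rules $pY\to p'\alpha$ with $|\alpha|\le2$. Assume that it never empties its stack. Its *trace* is the sequence of rules that it applies.

A *visibly pushdown automaton* reading the trace pushes a symbol on rules with $|\alpha|=2$, pops one on rules with $|\alpha|=0$, and otherwise ignores its stack. Finite automata are a special case.

**Corollary 7.** *Given a pPDA, an unambiguous Büchi visibly pushdown automaton $\mathcal V$ and a rational $\theta$, deciding whether the trace is accepted with probability at least $\theta$ is in $\exists\mathbb R$. All comparisons with $\theta$ are in PSPACE.*

*Proof.* Define a branching process whose labels are heads and rules. A head has one child, a rule drawn from its distribution. A popping rule is a leaf. A rule $pY\to p'Y'$ has the child $p'Y'$. A rule $pY\to p'Y'Z$ has the first child $p'Y'$ and a further child $rZ$ for each control state $r$.

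A tree determines a trace. At a pushing rule, evaluate the first child; if this evaluation ends in control state $r$, continue with the child $rZ$. Every rule used is a fresh independent sample, so this trace is distributed as that of the pPDA.

The tree automaton has three kinds of states.

- The state $\top$, of priority $2$, accepts every tree by a unique run. It is sent to the children that are not evaluated.
- A state $(u,\gamma,u',r,b)$, of priority $1$, claims that the evaluation of the subtree ends in control state $r$. It also claims that $\mathcal V$ reads the resulting trace from $u$ to $u'$, popping $\gamma$ at the end. The bit $b$ records whether an accepting state is entered on the way.
- A state $(u,b)$, of priority $1+b$, claims that the evaluation is infinite and that $\mathcal V$ accepts its trace from $u$. The bit $b$ records whether an accepting state was entered in the piece of the trace processed at the last rule node above, including any completed first child of that node.

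At a head, the state is passed on unchanged. At a rule, the automaton guesses the transition of $\mathcal V$ and the claims for the evaluated children, and checks that they fit together. The initial states are $(u,0)$ for $u$ initial in $\mathcal V$.

In an accepting run, a state of the second kind has only finitely many descendants that are not labelled $\top$. Its claim is therefore true by induction. The states of the third kind lie on one branch, whose priorities express the Büchi condition. Hence the accepting runs on a generated tree correspond bijectively to the accepting runs of $\mathcal V$ on its trace. The construction has polynomial size, and Theorem 2 applies. ∎

**Corollary 8.** *For $k$-ambiguous parity tree automata, $\Pr_{s_0}(\mathcal L(\mathcal A))$ can be compared with $\theta$ in space polynomial in $|\mathcal B|+|\theta|+|\mathcal A|^k$, where $|\cdot|$ denotes encoding length.*

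*Proof.* As in [28], we pass to counting tuples of runs. The $j$-fold product of $\mathcal A$, with $j$ priority functions, has exactly $N^j$ accepting runs. For $0\le N\le k$,
$$1_{N\ge1}=1-\prod_{i=1}^k(1-N/i).$$
Expanding the right side expresses the probability as $a^*-b^*$, where $a^*$ and $b^*$ are nonnegative rational combinations of the moments $\mathrm E[N^j]$ for $1\le j\le k$.

By the proof of Theorem 2, $a^*=\max\bigcup_\alpha Y_\alpha$ and $b^*=\max\bigcup_\beta Y'_\beta$. Here $\alpha$ and $\beta$ range over the discrete guesses, and the sets $Y_\alpha$ and $Y'_\beta$ are existentially definable. Now $a^*-b^*\ge\theta$ if and only if for every $\beta$ there is $\alpha$ such that
$$\forall b\in Y'_\beta\ \ \exists a\in Y_\alpha:\ a-b\ge\theta.$$
The same holds with strict inequalities. Enumerate the guesses and apply [26]. ∎

**Corollary 9.** *Suppose that the entries of $P$ are polynomials in real parameters and that $\mathcal A$ is unambiguous. Deciding whether some parameter values yield a branching process with $\Pr_{s_0}(\mathcal L(\mathcal A))\ge\theta$ is $\exists\mathbb R$-complete.*

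*Proof.* Guess which entries are positive, and quantify the parameters existentially in the sentence of Section 4.4. Hardness holds already for reachability in parametric Markov chains [20]. ∎

For deterministic tree automata, almost-sure acceptance is decidable in polynomial time [8]. Extending this to unambiguous automata would put PosSLP in P.

**Proposition 10.** *Deciding $\Pr_{s_0}(\mathcal L(\mathcal A))=1$ is PosSLP-hard for unambiguous automata. It is EXPTIME-hard for $k$-ambiguous automata when $k$ is part of the input.*

*Proof.* Almost-sure termination of pPDAs is PosSLP-hard [14, Section 5]. After adding a bottom symbol that loops forever once exposed, termination is a deterministic Büchi property of the trace. The construction of Corollary 7 gives the first claim.

For the second, emptiness of the intersection of $k$ deterministic bottom-up automata on finite binary trees is EXPTIME-hard [29]. Complement each automaton and take the disjoint union, with all priorities $1$. This automaton is $k$-ambiguous.

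Below a new unary root, draw all labels independently from a distribution of full support that gives the leaf labels total probability $3/4$. The tree is almost surely finite, and every finite tree has positive probability. So it is almost surely accepted if and only if the intersection is empty. ∎

## 8. Markov Chains and Unambiguous Pushdown Automata

Let $(S,M)$ be a finite Markov chain with rational transition probabilities and initial state $s_0$. Let $\mathcal P$ be a Büchi pushdown automaton over the alphabet $S$, with no visibility restriction. We assume that $\mathcal P$ is *real-time*: each transition reads one letter and replaces the top stack symbol by at most two symbols. It is unambiguous if no infinite word has two accepting runs.

Section 8.1 defines when such an instance is *noncritical*. Roughly, in the recurrent parts of an accepting run, the expected time between consecutive positions whose stack level is never removed must be finite.

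**Theorem 11.** *Given a Markov chain and an unambiguous real-time Büchi pushdown automaton $\mathcal P$, one can decide whether the instance is noncritical. If it is, one can decide whether $\Pr_{s_0}(\mathcal L(\mathcal P))>0$, and compute this probability to any prescribed precision.*

**Remark.** Unambiguity cannot be dropped. Given a context-free grammar $G$ over $\Sigma$, consider the words over $\Sigma\cup\{\#\}$ in which every nonempty block between consecutive $\#$'s belongs to $\mathcal L(G)$. Under the uniform distribution, the blocks have finite expected length. The language has probability one if $\mathcal L(G)\supseteq\Sigma^+$ and probability zero otherwise, and these two cases cannot be distinguished algorithmically.

### 8.1. The Basic Linear System

We use the decomposition of runs from [13]. A position in an infinite run is a *step* if the stack height never afterwards falls below its height at that position. The piece between two consecutive steps is either one non-popping transition, or a push followed by the run up to the first return to the previous height.

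The *head* at a position consists of the control state, the top stack symbol and the next input letter. An *edge* $e$ from head $x$ to head $x'$ is a piece of one of the two forms above, together with its *label* $a_0\cdots a_l$. The label consists of the $l$ letters read and the next letter. Put $|e|=l\ge1$ and $p(e)=\prod_{i<l}M_{a_i,a_{i+1}}$, and discard the edges with $p(e)=0$.

An edge is *accepting* if it enters an accepting state. Labels of consecutive edges overlap in one letter. Labels, lengths and weights extend to paths, and we measure time along a path in letters. On trajectories of the chain, accepting runs correspond bijectively to infinite paths with infinitely many accepting edges. We call these paths *accepting*.

Keep only the heads that are reachable from the initial head and from which an accepting path starts. These are computable by context-free emptiness tests. If none remain, the probability is zero. Unambiguity gives the following property.

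**(U)** An infinite word labels at most one accepting path from a given head. A finite word labels at most one path between two given heads.

Let $L_x$ be the set of labels of accepting paths from $x$. Let $z_x=\Pr_s(L_x)$, where $s$ is the letter of $x$. Summing over the edges from $x$ to $x'$, put
$$B_{x,x'}=\sum_e p(e),\qquad B'_{x,x'}=\sum_e p(e)\,|e|.$$

These values are components of the least solution in $[0,\infty]$ of a polynomial system with nonnegative rational coefficients. The system is obtained by splitting runs at matching pushes and pops. After deleting the variables whose value is zero, a variable is finite if and only if the equations on which it depends have a nonnegative real solution. By quantifier elimination over the reals, we can therefore decide which entries are finite and compute these as algebraic numbers.

Call an SCC $C$ of heads *good* if it contains an accepting edge and $B_{C,C}$ is finite with spectral radius one. The instance is *noncritical* if $B'_{C,C}$ is finite for every good $C$. This is decidable.

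The following lemma adapts the analysis of recurrent SCCs in [3].

**Lemma 12.** *Let $U=\{x:z_x>0\}$.*

1. *The bottom SCCs of the graph on $U$ are exactly the good SCCs contained in $U$. On each of them, $z_C$ is a positive eigenvector of $B_{C,C}$.*
2. *On the rest of $U$, the equations $z=Bz$ determine $z$ uniquely from its values on these SCCs.*

*Proof.* By (U), the probability that the accepting path from $x$ exists and begins with a given finite path $\pi$ to $x'$ is $p(\pi)z_{x'}$. Hence $z=Bz$. Moreover, conditional on $L_x$, the accepting path is a Markov chain on $U$ that takes an edge $e$ from $x'$ to $x''$ with probability $p(e)z_{x''}/z_{x'}$.

The set $U$ is closed under predecessors, so it is a union of SCCs. A bottom SCC $C$ of $U$ satisfies $B_{C,C}z_C=z_C$. It contains an accepting edge because the conditioned path is accepting. So $C$ is good.

Conversely, a good $C\subseteq U$ satisfies $B_{C,C}z_C\le z_C$, and thus equality holds. So no edge leads from $C$ to another part of $U$.

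Finally, the conditioned chain almost surely reaches a bottom SCC. The restriction of $B$ to the rest of $U$ therefore has spectral radius less than one, which gives uniqueness. ∎

### 8.2. Bounding the Normalization Constant

Assume that the instance is noncritical. Fix a good SCC $C$ and a head $x\in C$ with letter $s$. Let $y$ be the positive eigenvector of $B_{C,C}$ with $y_x=1$.

Let $\mu$ be the distribution of the infinite path from $x$ within $C$ that takes an edge $e$ from $x'$ to $x''$ with probability $p(e)y_{x''}/y_{x'}$. This path is almost surely accepting. A finite path $\pi$ from $x$ to $x$ has $\mu(\pi)=p(\pi)$.

Let $T$ be the time of the first return to $x$. Its mean $\lambda$ is finite by noncriticality. It is a computable algebraic number, obtained from $B'$, $y$ and the stationary distribution on $C$. For a finite word $u$ with $\Pr_s(u)>0$, put
$$D(u)=\frac{\mu(\text{the label begins with }u)}{\Pr_s(u)}.$$

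A *test* consists of integers $n,\ell\ge0$ and sets $F\subseteq sS^\ell$ and $G\subseteq S^{n+\ell+1}$. For $w=w_0\cdots w_{n+\ell}$, write
$$I(w)=\{i\le n:\ w_i\cdots w_{i+\ell}\in F\}.$$
We require each $w\in G$ to have an infinite extension $w'$ whose suffix from position $i$ lies in $L_x$ for every $i\in I(w)$. Let $\beta$ be the maximum, over all starting states of the chain, of the probability that the first $n+\ell+1$ letters form a word outside $G$.

**Lemma 13.** *Every test satisfies, for every $u$,*
$$D(u)\cdot\Pr\nolimits_s(F)\cdot\frac{\mathrm E[\min(T,n+1)]}{\lambda}\ \le\ 1+n\beta.\tag{5}$$

*Proof.* Fix $m\ge|u|$. For a trajectory $\omega$ and $i\le n$, let $Y_i$ count the paths from $x$ to $x$ with label $\omega_0\cdots\omega_{m+i}$ that do not visit $x$ at any of the times $m,\dots,m+i-1$. By (U), $Y_i\le1$.

Put $w=\omega_m\cdots\omega_{m+n+\ell}$. If $w\in G$, then $Y_i=1$ for at most one $i\in I(w)$. Indeed, suppose that this held for $i<j$. The two paths would extend to accepting paths on the word $\omega_0\cdots\omega_{m-1}w'$. One visits $x$ at time $m+i$ and the other does not, contradicting (U). Therefore
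$$\sum_{i\in I(w)}Y_i\le1+n\cdot1_{w\notin G}.$$

Take expectations on the event that $\omega$ begins with $u$. By the Markov property, the right side gives at most $\Pr_s(u)(1+n\beta)$. Again by the Markov property, and since $\mu(\pi)=p(\pi)$ for paths from $x$ to $x$, the left side gives
$$\Pr\nolimits_s(F)\cdot\mu\big(\text{the label begins with $u$, and $x$ is visited during }[m,m+n]\big).$$

The times between visits to $x$ are independent copies of $T$. By the strong law of large numbers, the proportion of $m$ for which $[m,m+n]$ contains a visit converges almost surely to $\mathrm E[\min(T,n+1)]/\lambda$. Average over $m$, apply dominated convergence, and divide by $\Pr_s(u)$. ∎

The test with $n=\ell=0$, $F=\{s\}$ and $G=\emptyset$ gives $D(u)\le\lambda$. So the distribution of labels under $\mu$ is at most $\lambda\Pr_s$. It is concentrated on $L_x$, and hence
$$z_x\ge1/\lambda>0.\tag{6}$$

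By Lemma 12, it follows that $z_C=z_xy$, and that $\mu$ is the distribution of the accepting path conditional on $L_x$. Thus $D(u)=\Pr_s(L_x\mid u)/z_x$. Lévy's law gives $\sup_u\Pr_s(L_x\mid u)=1$, so
$$1/z_x=\sup_uD(u).\tag{7}$$

By (7), every word $u$ gives an upper bound on $z_x$. By (5) and (7), every test gives the lower bound
$$z_x\ \ge\ \frac{\Pr_s(F)\,\mathrm E[\min(T,n+1)]}{\lambda\,(1+n\beta)}.\tag{8}$$

Call a test *periodic* if its extensions $w'$, and the accepting paths on their suffixes, can be chosen ultimately periodic. Such witnesses are finite objects that can be checked. So the periodic tests can be enumerated.

**Lemma 14.** *The supremum of the right side of (8) over all periodic tests is $z_x$.*

*Proof.* Let $0<\varepsilon<z_x$. Choose $n$ with $\mathrm E[\min(T,n+1)]\ge(1-\varepsilon)\lambda$. Then choose $\ell$ and $F$ such that the symmetric difference of $FS^\omega$ and $L_x$ has $\Pr_s$-measure at most $\varepsilon/(n+1)^2$. Let $G$ consist of all words that have ultimately periodic witnesses.

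Start the chain in any state, and let $\omega$ be its trajectory. Let $J$ be the set of $i\le n$ for which the suffix of $\omega$ from position $i$ lies in $L_x$. For $i\in J$, let $\pi_i$ be the accepting path on that suffix.

Under $\mu$, the long-run proportion of time spent in edges outside a finite set $K$ is almost surely constant. Since $\lambda<\infty$, we can choose $K$ so that this constant is less than $1/(n+1)$. Conditional on $i\in J$, the path $\pi_i$ has distribution $\mu$. So almost surely there are infinitely many times at which all the paths $\pi_i$ are simultaneously inside edges from $K$.

At each such time, record the current edge of every $\pi_i$ and the position within that edge. There are finitely many possible records, so one of them recurs infinitely often. Choose times $n+\ell<t<t'$ with this record, far enough apart that every $\pi_i$ traverses a whole accepting edge between them. Put
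$$w'=\omega_0\cdots\omega_{t-1}(\omega_t\cdots\omega_{t'-1})^\omega.$$
Each $\pi_i$ is at the same position of the same edge at times $t$ and $t'$. Repeating its portion between these times gives an ultimately periodic accepting path on the suffix of $w'$ from position $i$.

Let $w=\omega_0\cdots\omega_{n+\ell}$. We have shown that, almost surely, $I(w)=J$ implies $w\in G$. By the choice of $F$, we have $I(w)\ne J$ with probability at most $\varepsilon/(n+1)$. So $n\beta\le\varepsilon$, and the right side of (8) is at least $(z_x-\varepsilon)(1-\varepsilon)/(1+\varepsilon)$. ∎

*Proof of Theorem 11.* Decidability of noncriticality was shown in Section 8.1. By (6) and Lemma 12, $U$ consists exactly of the heads that can reach a good SCC. This decides positivity.

Choose one head $x$ in each good SCC. By Lemma 12, the required probability is a linear combination of these $z_x$, with computable algebraic coefficients.

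Each $D(u)$ can be approximated from below by summing over finite paths. So (7) yields computable upper bounds that converge to $z_x$. The right side of (8) is computable for every test, so Lemma 14 yields computable lower bounds that converge to $z_x$. Enumerate both until they are close enough. ∎

**Remark.** The use of periodic words in Lemma 14 depends on the finite mean. For a fair random walk, the properties "unbounded below" and "unbounded above" are both recognized by deterministic Büchi one-counter automata, and both have probability one. Yet no ultimately periodic word has both properties.

## 9. Conclusion

Unambiguity supports probabilistic model checking even where determinization is impossible. On trees, a semidefinite constraint on second moments takes the place of cuts and gives the same polynomial-space bound as for deterministic automata. For noncritical pushdown specifications, ultimately periodic words take their place and make the acceptance probability computable.

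We leave open whether the problem for unambiguous tree automata reduces in polynomial time to termination of probabilistic pushdown automata. For pushdown specifications, the critical case and the exact comparison with a threshold remain open.

## References

[1] A. Acín, T. Fritz, A. Leverrier, A. B. Sainz. A combinatorial approach to nonlocality and contextuality. *Commun. Math. Phys.* 334, 2015.

[2] D. Aldous, A. Bandyopadhyay. A survey of max-type recursive distributional equations. *Ann. Appl. Probab.* 15, 2005.

[3] C. Baier, S. Kiefer, J. Klein, D. Müller, J. Worrell. Markov chains and unambiguous automata. arXiv:1605.00950.

[4] M. Benedikt, R. Lenhardt, J. Worrell. Two variable vs. linear temporal logic in model checking and games. *Log. Methods Comput. Sci.* 9, 2013. arXiv:1303.4533.

[5] A. Berman, R. J. Plemmons. *Nonnegative Matrices in the Mathematical Sciences*. SIAM, 1994.

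[6] J. Berstel, D. Perrin, C. Reutenauer. *Codes and Automata*. Cambridge University Press, 2010.

[7] J. Canny. Some algebraic and geometric computations in PSPACE. STOC 1988.

[8] T. Chen, K. Dräger, S. Kiefer. Model checking stochastic branching processes. MFCS 2012. arXiv:1206.1317.

[9] L. Clemente. On the complexity of the universality and inclusion problems for unambiguous context-free grammars. arXiv:2006.05275.

[10] C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. *J. ACM* 42, 1995.

[11] C. Dubslaff, C. Baier, M. Berg. Model checking probabilistic systems against pushdown specifications. *Inf. Process. Lett.* 112, 2012.

[12] J. Erickson, I. van der Hoog, T. Miltzow. Smoothing the gap between NP and $\exists\mathbb R$. FOCS 2020.

[13] J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. *Log. Methods Comput. Sci.* 2, 2006.

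[14] K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56, 2009.

[15] K. Etessami, M. Yannakakis. Model checking of recursive probabilistic systems. *ACM Trans. Comput. Log.* 13, 2012.

[16] T. Gogacz, H. Michalewski, M. Mio, M. Skrzypczak. Measure properties of regular sets of trees. *Inf. Comput.* 256, 2017.

[17] M. Grötschel, L. Lovász, A. Schrijver. Relaxations of vertex packing. *J. Combin. Theory Ser. B* 40, 1986.

[18] S. Hummel. Unambiguous tree languages are topologically harder than deterministic ones. GandALF 2012. arXiv:1210.2463.

[19] T. Johnson, M. Podder, F. Skerman. Random tree recursions: which fixed points correspond to tangible sets of trees? *Random Struct. Algorithms* 56, 2020.

[20] S. Junges, J.-P. Katoen, G. A. Pérez, T. Winkler. The complexity of reachability in parametric Markov decision processes. *J. Comput. Syst. Sci.* 119, 2021.

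[21] S. Kiefer, P. Semukhin, C. Widdershoven. Linear-time model checking branching processes. CONCUR 2021. arXiv:2107.01687.

[22] L. Lovász. On the Shannon capacity of a graph. *IEEE Trans. Inf. Theory* 25, 1979.

[23] H. Michalewski, M. Mio. On the problem of computing the probability of regular sets of trees. FSTTCS 2015. arXiv:1510.01640.

[24] D. Niwiński, P. Parys, M. Skrzypczak. On the computability of measures of regular sets of infinite trees. arXiv:2304.12158. Conference version in LICS 2023.

[25] A. Rabinovich, D. Tiferet. Ambiguity hierarchy of regular infinite tree languages. arXiv:2009.02985.

[26] J. Renegar. On the computational complexity and geometry of the first-order theory of the reals, Parts I–III. *J. Symb. Comput.* 13, 1992.

[27] C. E. Shannon. The zero error capacity of a noisy channel. *IRE Trans. Inf. Theory* 2, 1956.

[28] R. E. Stearns, H. B. Hunt III. On the equivalence and containment problems for unambiguous regular expressions, regular grammars and finite automata. *SIAM J. Comput.* 14, 1985.

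[29] M. Veanes. On computational complexity of basic decision problems of finite tree automata. UPMAIL Technical Report 133, Uppsala University, 1997.
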